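# A short proof of the generic negative-discount limit for Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yan and Zhang proved that, for a Tonelli Hamiltonian generic in the sense of Mañé, the least viscosity solution of $-\lambda u+H(x,du)=c(H)$ converges as $\lambda\downarrow0$. We give a short proof that uses no dynamics, no measures and no earlier convergence theorem. Two critical solutions whose difference is not constant force a corner in the convex function $f\mapsto c(H+f)$, and generically there is no corner. The proof applies to continuous convex superlinear Hamiltonians, and shows that all solutions converge to the same limit.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold. Let $H:T^*M\to\mathbb R$ be continuous, convex in $p$, and superlinear in $p$ uniformly in $x$. Every Tonelli Hamiltonian has these properties. Put
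$$c(H)=\inf_{\varphi\in C^\infty(M)}\ \max_{x\in M}H(x,d\varphi(x)).$$
For $\lambda\in\mathbb R$, let $S_\lambda\subset C(M)$ be the set of viscosity solutions of
$$-\lambda u+H(x,du)=c(H).$$
The equation with $\lambda=0$ is called *critical*. The case $\lambda<0$ is the usual discounted equation. We study the negative discount $\lambda>0$, where comparison fails and solutions need not be unique.

### Previous results

Davini, Fathi, Iturriaga and Zavidovique [4] proved convergence as $\lambda\uparrow0$. For $\lambda\downarrow0$, Davini and Wang [6] proved convergence of the least solution $u_\lambda^-$ when $H$ is a $C^3$ Tonelli Hamiltonian and constants are critical subsolutions. Wang, Yan and Zhang then proved the following.

> **Theorem** ([15, Theorem 1.1]). For every $C^2$ Tonelli Hamiltonian $H$ there is a residual set of $\psi\in C^2(M)$ such that, for the Hamiltonian $H+\psi$, the least solution $u_\lambda^-$ converges uniformly to a specified critical solution as $\lambda\downarrow0$.

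Their proof constructs $u_\lambda^-$ with a Lax–Oleinik semigroup and proves upper semicontinuity of certain sets $\mathcal G_\lambda$ of calibrated orbits. It then invokes:

- the convergence theorem of [4];
- Mañé's generic uniqueness of the Mather measure [10];
- results of Contreras–Paternain [3] and Bernard [2] on static classes;
- Fathi's theory of conjugate solutions [7].

I know of no other proof. Later results for $\lambda a(x)u+H(x,du)=c(H)$ require $a$ to have positive average for all Mather measures [5], or to be positive on part of the Aubry set [13]. They do not cover $a\equiv-1$. Ni and Zavidovique [14] recently shortened the proof of [4], still using calibrated curves and Mather measures. This simplifies the first of the four inputs above.

### What is new

The proof below needs none of the four inputs, nor the semigroup or the sets $\mathcal G_\lambda$. For $f\in C(M)$, the function $s\mapsto c(H+sf)$ is convex (see Section 2). Denote its right derivative at $0$ by
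$$\ell(f)=\lim_{s\downarrow0}\frac{c(H+sf)-c(H)}{s}.$$
Consider the condition

**(D)** For every $f\in C(M)$, the function $s\mapsto c(H+sf)$ is differentiable at $0$. Equivalently, $\ell(-f)=-\ell(f)$.

Write $\|\cdot\|$ for the supremum norm.

**Theorem 1.** *Let $H$ be continuous, convex and superlinear.*

*(a) For every $\lambda>0$, the set $S_\lambda$ is nonempty and has a least element $u_\lambda^-$.*

*(b) If (D) holds, there is exactly one $u_0\in S_0$ with $\ell(u_0)=0$, and*
$$\sup_{u\in S_\lambda}\|u-u_0\|\longrightarrow0\qquad\text{as }\lambda\to0,\ \lambda\ne0.$$

*(c) The set of $\psi\in C^2(M)$ for which $H+\psi$ satisfies (D) is a dense $G_\delta$.*

This contains the theorem of [15]. It also removes smoothness and strict convexity, treats every solution, and shows that the limits from the two sides agree.

The whole proof is in Sections 2 and 3. The last two sections are complements and are not used in it. Section 4 shows that (D) holds whenever the Mather measure is unique, which is the generic condition of [15], and recovers the description of the limit given there. Section 5 recovers the variant of the theorem stated in a remark of [15].

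## 2. Standard facts

Let $f\in C(M)$. A continuous function $u$ is a viscosity *supersolution* of $H(x,du)=f$ if $H(x,d\varphi(x))\ge f(x)$ whenever $\varphi$ is $C^1$ and $u-\varphi$ has a local minimum at $x$. *Subsolutions* are defined with local maxima and the reverse inequality. A *solution* is both. A term such as $\lambda u$ can be regarded as part of $f$.

Besides the theorems of Arzelà–Ascoli, Baire and Schauder, we use three textbook facts. See [1] and, for manifolds, the preliminary sections of [4, 5].

**(V1) Stability.** If $u_n$ solves $H(x,du_n)=f_n$, and $u_n\to u$ and $f_n\to f$ uniformly, then $u$ solves $H(x,du)=f$.

**(V2) Subsolutions and smoothing.** A function $w$ is a subsolution of $H(x,dw)=f$ if and only if it is Lipschitz and $H(x,dw)\le f$ almost everywhere. In that case, for each $\varepsilon>0$ there is a smooth $\tilde w$ with $\|\tilde w-w\|\le\varepsilon$ and $H(x,d\tilde w)\le f+\varepsilon$.

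**(V3) Positive discount.** For $\delta>0$, the equation $\delta v+H(x,dv)=f$ has a unique solution, and every subsolution lies below every supersolution.

Subtracting a constant from $H$, **we assume from now on that $c(H)=0$.** Put
$$\alpha(f)=c(H+f)=\inf_{\varphi\in C^\infty(M)}\max_M\big(H(\cdot,d\varphi)+f\big).$$
The maximum is jointly convex in $(\varphi,f)$, so $\alpha$ is convex. Hence $\alpha(sf)/s$ decreases to $\ell(f)$ as $s\downarrow0$. The definition also gives
$$\min(f-g)\le\alpha(f)-\alpha(g)\le\max(f-g).\tag{1}$$
The same inequalities therefore hold for $\ell$. In particular, $\alpha$ and $\ell$ are $1$-Lipschitz, and $\ell(f+k)=\ell(f)+k$ for constants $k$.

Finally, let $\rho=\operatorname{diam}M$. Given $\Lambda>0$, superlinearity provides $B>0$ such that
$$H(x,p)\ge(\Lambda+2)\rho|p|-B\quad\text{and}\quad H(x,0)\le B\qquad\text{for all }x,p.$$
So if $v$ is Lipschitz and $H(x,dv)\le k$ almost everywhere, for a constant $k$, then
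$$\max v-\min v\le\rho\operatorname{Lip}(v)\le\frac{B+k}{\Lambda+2}.\tag{2}$$

## 3. Proof of Theorem 1

The first lemma gives compactness and will fix the additive constant in the limit.

**Lemma 2.** *(i) For each $\Lambda>0$, the union of the sets $S_\lambda$ with $0<|\lambda|\le\Lambda$ is bounded and equi-Lipschitz.*

*(ii) Suppose $0\ne\lambda_n\to0$, $u_n\in S_{\lambda_n}$, and $u_n\to u$ uniformly. Then $u\in S_0$ and $\alpha(-\lambda_nu)/\lambda_n\to0$.*

*Proof.* Every $u\in S_\lambda$ satisfies
$$\alpha(-\lambda u)=0.\tag{3}$$
Indeed, smoothing $u$ by (V2) gives "$\le$". For "$\ge$", take any smooth $\varphi$ and note that $H(x,d\varphi(x))-\lambda u(x)\ge0$ at a minimum point of $u-\varphi$.

(i) Since $\lambda\neq0$, (1) and (3) give $\min u\le0\le\max u$. Thus (2) yields
$$\|u\|\le\rho\operatorname{Lip}(u)\le\frac{B+\Lambda\|u\|}{\Lambda+2}.$$
Hence $\|u\|\le B/2$, and then $\rho\operatorname{Lip}(u)\le B/2$.

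(ii) By (V1), $u\in S_0$. By (3) and (1),
$$|\alpha(-\lambda_nu)|=|\alpha(-\lambda_nu)-\alpha(-\lambda_nu_n)|\le|\lambda_n|\,\|u-u_n\|.\qquad\square$$

The second lemma is the key step.

**Lemma 3.** *If $w$ is a critical subsolution and $v\in S_0$, then $\ell(w-v)=\max(w-v)$.*

*Proof.* The inequality "$\le$" follows from (1). For the converse, fix a smooth $\varphi$. For $0<t<1$, choose by (V2) a smooth $w_t$ with $\|w_t-w\|\le t^2$ and $H(x,dw_t)\le t^2$. Let $x_t$ be a minimum point of
$$v-(1-t)w_t-t\varphi.$$
Since $v$ is a supersolution and $H$ is convex,
$$0\le H\big(x_t,(1-t)dw_t(x_t)+t\,d\varphi(x_t)\big)\le t^2+tH(x_t,d\varphi(x_t)).\tag{4}$$
Divide by $t$, and let $t\to0$ along a sequence for which $x_t$ converges to a point $x$. We get $H(x,d\varphi(x))\ge0$. The functions minimized by $x_t$ converge uniformly to $v-w$, so $x$ maximizes $w-v$. Evaluating at $x$ gives, for every $s>0$,
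$$\max_M\big(H(\cdot,d\varphi)+s(w-v)\big)\ge s\max(w-v).$$
As $\varphi$ was arbitrary, $\alpha(s(w-v))\ge s\max(w-v)$. $\square$

### Part (a): the least solution

Existence follows from the fixed-point argument of Jing, Mitake and Tran [9, Theorem 1.2], which we give in full.

Take $\Lambda=\lambda$ in (2). For $f\in C(M)$, let $Tf$ be the solution $v$ of
$$v+H(x,dv)=(1+\lambda)f.\tag{5}$$
By (V3), $T$ preserves order and $\|Tf-Tg\|\le(1+\lambda)\|f-g\|$.

Let $K=\{f\in C(M):0\le f\le2B\}$. For $f\in K$, the constant $-B$ is a subsolution of (5), so $v=Tf\ge-B$. Hence $H(x,dv)\le(2\lambda+3)B$, and (2) gives
$$\max v-\min v\le\rho\operatorname{Lip}(v)\le2B.$$
So $f\mapsto Tf-\min Tf$ maps the closed convex set $K$ continuously into a compact subset of $K$. By Schauder's theorem it has a fixed point $f=v-m$, where $v=Tf$ and $m=\min v$. Then (5) reads $H(x,dv)=\lambda v-(1+\lambda)m$. Thus $v-(1+\lambda)m/\lambda\in S_\lambda$.

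By Lemma 2(i) and (V1), $S_\lambda$ is compact. Choose $u\in S_\lambda$ minimizing $\int_Mu\,d\mathrm{vol}$. For any $u'\in S_\lambda$, the function $\min(u,u')$ also lies in $S_\lambda$: it is a supersolution directly from the definition, and a subsolution by the almost-everywhere criterion in (V2). The choice of $u$ forces $\min(u,u')=u$. So $u$ is the least element. $\square$

### Part (b): convergence

Let $v,w\in S_0$. By Lemma 3 and (D),
$$\max(w-v)=\ell(w-v)=-\ell(v-w)=\min(w-v).$$
So $w=v+k$ for a constant $k$, and $\ell(w)=\ell(v)+k$. Hence $\ell$ vanishes at no more than one element of $S_0$.

Now take any $0\ne\lambda_n\to0$ and $u_n\in S_{\lambda_n}$. Such sequences exist by (a). By Lemma 2(i), a subsequence converges uniformly to some $u$. By Lemma 2(ii) and (D), we have $u\in S_0$ and, along this subsequence,
$$\ell(u)=\lim_n\frac{\alpha(-\lambda_nu)}{-\lambda_n}=0.$$
Thus $u_0$ exists, and every such sequence has a subsequence converging to $u_0$. This proves (b). $\square$

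### Part (c): genericity

This is Mazur's classical argument for convex functions [11]. Let $\ell_\psi$ be the functional $\ell$ of the Hamiltonian $H+\psi$. By convexity,
$$q_f(\psi):=\ell_\psi(f)+\ell_\psi(-f)=\inf_{s>0}\frac{\alpha(\psi+sf)+\alpha(\psi-sf)-2\alpha(\psi)}{s}\ge0.$$

Fix a smooth $f$ and an integer $k\ge1$. The set $\{q_f<1/k\}$ is open in $C^2(M)$, because $q_f$ is an infimum of continuous functions. It is also dense. Indeed, for any $\psi$, the convex function $r\mapsto\alpha(\psi+rf)$ is differentiable outside a countable set, so $q_f(\psi+rf)=0$ for arbitrarily small $r$.

Choose smooth functions $f_1,f_2,\dots$ dense in $C(M)$. By Baire's theorem,
$$\mathcal O=\bigcap_{j,k\ge1}\{q_{f_j}<1/k\}$$
is a dense $G_\delta$. Since $q_f(\psi)$ is $2$-Lipschitz in $f$, we have $\psi\in\mathcal O$ exactly when $q_f(\psi)=0$ for all $f\in C(M)$. This is (D) for $H+\psi$. $\square$

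Theorem 1, and with it the theorem of [15], is proved.

## 4. The dynamical description of the limit

In Sections 4 and 5, $H$ is Tonelli, $c(H)=0$, and $L(x,\xi)=\max_p\big(p(\xi)-H(x,p)\big)$. To translate our result into the language of [15], we recall some standard weak KAM theory [4, 7, 10].

A probability measure $\nu$ on $TM$ is *closed* if $\int|\xi|\,d\nu<\infty$ and $\int d\varphi(x)(\xi)\,d\nu=0$ for all $\varphi\in C^1(M)$. Mañé's formula for the critical value reads
$$\alpha(f)=\max_{\nu\text{ closed}}\int(f-L)\,d\nu.\tag{6}$$
The maximizers for $f=0$ are the *Mather measures*. Their images on $M$ are the *projected Mather measures*.

Let $h_t(x,y)$ be the least action of a curve from $x$ to $y$ in time $t$. The *Peierls barrier* is $h=\liminf_{t\to\infty}h_t$, and the *Aubry set* is $\mathcal A=\{x:h(x,x)=0\}$. The following facts are standard.

**(W1)** Each $h(y,\cdot)$ lies in $S_0$, and projected Mather measures are supported in $\mathcal A$.

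**(W2)** Every critical subsolution $w$ satisfies $w(y)-w(x)\le h(x,y)$. Two critical solutions that agree on $\mathcal A$ are equal.

**Proposition 4.** *We have $\ell(f)=\max_\mu\int f\,d\mu$, the maximum being over projected Mather measures. Hence (D) holds if and only if the projected Mather measure is unique.*

*Proof.* Inserting a Mather measure in (6) gives $\alpha(sf)\ge s\int f\,d\mu$, so $\ell(f)\ge\int f\,d\mu$.

Conversely, let $\nu_s$ be a maximizer in (6) for $sf$, with $s>0$. Since $\int L\,d\nu_s\ge0$,
$$\ell(f)\le\frac{\alpha(sf)}s\le\int f\,d\nu_s,\qquad \int L\,d\nu_s=s\int f\,d\nu_s-\alpha(sf)\le2s\|f\|.$$
As $L$ is superlinear, the measures $\nu_s$ with $s\le1$ are tight and $|\xi|$ is uniformly integrable. Along a sequence $s\downarrow0$, they therefore converge weakly to a closed probability measure $\nu$ with $\int L\,d\nu\le0$. This is a Mather measure, and $\ell(f)\le\int f\,d\nu$. $\square$

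Following [15], put $\check H(x,p)=H(x,-p)$. For $\lambda>0$, define $u_\lambda^+$ by requiring that $-u_\lambda^+$ solve $\lambda v+\check H(x,dv)=0$.

**Corollary 5.** *Assume (D), and let $\mu$ be the projected Mather measure. Then*
$$u_0(x)=\int_Mh(y,x)\,d\mu(y).$$
*Moreover, $u_\lambda^+$ converges uniformly to a function $u_0^+\le u_0$, with equality on $\operatorname{supp}\mu$.*

The second statement says that $u_0$ is conjugate to $u_0^+$, which is how the limit is specified in [15].

*Proof.* Critical solutions differ by constants. So (W1) gives $h(y,\cdot)=u_0-u_0(y)$ for $y\in\operatorname{supp}\mu$. Integrating and using $\int u_0\,d\mu=\ell(u_0)=0$ proves the formula.

Replacing $\varphi$ by $-\varphi$ shows that $H$ and $\check H$ have the same function $\alpha$. Theorem 1(b) for $\check H$ gives $u_\lambda^+\to u_0^+$ with $\int u_0^+\,d\mu=0$. By (V2), $u_0^+$ is a critical subsolution for $H$. Lemma 3 now gives
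$$\max(u_0^+-u_0)=\int(u_0^+-u_0)\,d\mu=0.\qquad\square$$

## 5. The variant under condition $(\star)$

Let $\mathcal G_\lambda$ be the set of points lying on locally absolutely continuous curves $\gamma:\mathbb R\to M$ with
$$(u_\lambda^+\circ\gamma)'=L(\gamma,\dot\gamma)+\lambda\,u_\lambda^+\circ\gamma\quad\text{a.e.}\tag{7}$$
This is the differentiated form of the calibration identity in [15]. The *static classes* are the equivalence classes in $\mathcal A$ of the relation $h(x,y)+h(y,x)=0$. A remark in [15] states that genericity can be replaced by the following condition.

**$(\star)$** For every sequence $0<\lambda_n\to0$, the set $\bigcap_N\overline{\bigcup_{n\ge N}\mathcal G_{\lambda_n}}$ meets every static class.

For this variant we need the convergence of $u_\lambda^+$ without (D). That is the theorem of [4], and the argument of Lemma 3 proves it too.

**Proposition 6** ([4]). *The solution $v_\lambda$ of $\lambda v+H(x,dv)=0$ converges uniformly as $\lambda\downarrow0$.*

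*Proof.* We have $v_\lambda\in S_{-\lambda}$. By Lemma 2(i), it suffices to show that $w\le v$ for any two limit points $w$ and $v=\lim v_{\lambda_n}$. By Lemma 2(ii), $w\in S_0$ and $\ell(w)=0$.

Fix $s>0$ and a smooth $\varphi$. For large $n$, put $t=\lambda_n/s<1$ and take $w_t$ as in Lemma 3. Let $x_n$ minimize $v_{\lambda_n}-(1-t)w_t-t\varphi$. As in (4),
$$-\lambda_nv_{\lambda_n}(x_n)\le t^2+tH(x_n,d\varphi(x_n)).$$
Divide by $t$ and pass to a subsequence with $x_n\to x$. Then $x$ maximizes $w-v$, and $H(x,d\varphi(x))\ge-sv(x)$. Hence
$$H(x,d\varphi(x))+sw(x)\ge s\max(w-v).$$
As $\varphi$ was arbitrary, $\alpha(sw)\ge s\max(w-v)$. Letting $s\downarrow0$ gives $\max(w-v)\le\ell(w)=0$. $\square$

Applied to $\check H$, this shows that $u_0^+=\lim_{\lambda\downarrow0}u_\lambda^+$ always exists. By (V1) and (V2), it is a critical subsolution for $H$.

**Proposition 7** ([15]). *Under $(\star)$, $u_\lambda^-$ converges uniformly to the unique critical solution that equals $u_0^+$ on $\mathcal A$.*

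*Proof.* We first show that $u_\lambda^-=u_\lambda^+$ on $\mathcal G_\lambda$.

By (V2), $-u_\lambda^-$ is a subsolution of $\lambda v+\check H(x,dv)=0$, and $u_\lambda^+$ is a subsolution of $H(x,du)=\lambda u$. So (V3) gives $u_\lambda^+\le u_\lambda^-$ and $u_\lambda^+\le Tu_\lambda^+$, with $T$ defined by (5). Since $Tu_\lambda^-=u_\lambda^-$, the functions $f_k=T^ku_\lambda^+$ increase and stay below $u_\lambda^-$. They are equi-Lipschitz by (2) and (5). Their uniform limit lies in $S_\lambda$ by (V1), so it equals $u_\lambda^-$.

Let $\gamma$ satisfy (7). Suppose $f_k=u_\lambda^+$ along $\gamma$, as is true for $k=0$. By (5), smoothing, and the inequality $p(\xi)\le L(x,\xi)+H(x,p)$,
$$(f_{k+1}\circ\gamma)'\le L(\gamma,\dot\gamma)+\big((1+\lambda)f_k-f_{k+1}\big)\circ\gamma\quad\text{a.e.}$$
Subtracting (7), we see that the bounded function $g=(f_{k+1}-u_\lambda^+)\circ\gamma\ge0$ satisfies $g'\le-g$. Thus $g(t)\le e^{a-t}g(a)$ for $a<t$, and letting $a\to-\infty$ gives $g=0$. By induction and passage to the limit, $u_\lambda^-=u_\lambda^+$ on $\mathcal G_\lambda$.

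Now let $u\in S_0$ be any limit point of $u_\lambda^-$ as $\lambda\downarrow0$. By $(\star)$, $u=u_0^+$ at some point of each static class. By (W2), every critical subsolution $w$ satisfies $w(y)-w(x)=h(x,y)$ when $x$ and $y$ lie in the same class. Hence $u-u_0^+$ is constant on each class, so $u=u_0^+$ on $\mathcal A$. By (W2) this determines $u$, and Lemma 2(i) gives convergence. $\square$

## Sources of the ideas

The existence argument is adapted from [9]. The Baire argument is Mazur's [11], and the use of convexity in the potential to obtain generic properties goes back to Mañé [10]. The convex combination in Lemma 3 is a classical device in comparison proofs; see Ishii [8]. Identity (3) is the usual characterization of the critical value, and is also used in [14].

Through Proposition 4, which is standard convex duality, Lemma 3 corresponds to the known comparison principle for critical solutions in terms of Mather measures; see Mitake and Tran [12]. The contribution here is to state and prove that principle directly for $f\mapsto c(H+f)$ and to combine it with (3). This removes the dynamical part of the proof.
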